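\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_p}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rel}{rel}
\begin{document}
\title{Arithmetic progressions in approximate multiplicative groups of prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

{\it Chang proved that dense subsets of a subgroup $G<\F^*$ contain $r$-term arithmetic progressions when $|G|>p^{1-\kappa}$, $\kappa=1/(r2^{r+1})$. We enlarge $\kappa$ by a factor $8$ for every $r$, and by a factor $16-o(1)$ for large $r$. We also replace dense subsets of subgroups by arbitrary sets of large multiplicative energy. For such sets we show that $\kappa\le 1/(r-1)$ is necessary.}

\bigskip

\noindent{\bf\large Introduction.}

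For a prime $p$ and $A\subset\F^*$, let $E^\times(A)$ be the number of solutions of $a_1a_2=a_3a_4$ in $A$. An $r$-progression is an arithmetic progression with $r$ terms and non-zero difference. We prove the following.

\medskip

\noindent{\bf Theorem 1.} {\it Let $r$ and $\kappa$ satisfy one of the conditions
\begin{itemize}
\item[\rm(i)] $r\ge3$ and $\kappa=\dfrac1{r\,2^{r-2}}$;
\item[\rm(ii)] $0<\eps<1$, $r\ge r_0(\eps)$ and $\kappa=\dfrac{1-\eps}{r\,2^{r-3}}$.
\end{itemize}
For every $\delta>0$ there are $C,c>0$ such that every set $A\subset\F^*$ with
$$|A|\ge Cp^{1-\kappa}\qquad\text{and}\qquad E^\times(A)\ge\delta|A|^3$$
contains at least $c\,(|A|/p)^r p^2$ different $r$-progressions.}

\medskip

Since $E^\times(A)\ge|A|^4/|AA|$, the energy condition holds whenever $|AA|\le|A|/\delta$. In particular it holds if $A$ lies in a subgroup $G$ and $|A|\ge\delta|G|$. This is the case treated by Chang \cite{C}, who obtained $\kappa=1/(r2^{r+1})$ from Weil's bound and the relative Szemer\'edi theorem \cite{GT}, \cite{CFZ1}. A criterion sketched by Conlon, Fox and Zhao \cite{CFZ2}, combined with Weil's bound, gives $\kappa=1/(r2^{r-1})$. In units of Chang's exponent this is $4$, while (i) is $8$ and (ii) is $16(1-\eps)$. For $r=3$ and subsets of subgroups, the exponent in (i) also follows from the sparse triangle removal lemma \cite{KRSS}.

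The proof uses the densification argument of \cite{CFZ1}. The idea of stopping after $r-3$ applications of the Cauchy--Schwarz inequality, and estimating the remaining operator by the trace of a high power, appears in Shao's work \cite{Sh} on narrow progressions of primes. It leads there to the same number $r2^{r-3}$. Part (i) needs only Weil's bound and the unweighted Cauchy--Schwarz steps of \cite{CFZ2}.

The main work is in part (ii). In that range it is not enough to expand the operator in characters and bound the pieces separately, even with square root cancellation in each. We show that, outside a small structured set of characters, the sums which occur have cancellation in many variables at once. This rests on generic vanishing on tori, the structure of cohomology jump loci, and the Poizat--Zilber theorem on intersections with tori.

Chang expected that a condition $|G|>p^{1-\epsilon_r}$ with $\epsilon_r\to0$ is necessary, and constructed progression-free subgroups of size $p^{1/2-\eta_r}$ with $\eta_r\to0$. For the sets in Theorem 1 we can confirm this expectation.

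\medskip

\noindent{\bf Proposition 2.} {\it Let $r\ge3$. For every sufficiently large prime $p$ there is a set $A\subset\F^*$ with no $r$-progression such that
$$|AA|\le4^{r+1}|A|\qquad\text{and}\qquad|A|\gg_r p^{1-\frac1{r-1}}.$$}

The exponent $1/(r-1)$ is also the threshold for Szemer\'edi's theorem in random sets \cite{CG}, \cite{Sc}, and one may conjecture that Theorem 1 holds for all $\kappa<1/(r-1)$. We do not prove this: our $\kappa$ is still exponentially small. Remark 4.3 explains why (ii) is asymptotically the limit of the present argument.

\medskip

\noindent{\bf\large Notations.}
The symbol $\E$ denotes an average, with variables ranging over $\F$, and $L^2$-norms are normalized accordingly. We write $\I_S$ for the indicator function of $S$ and $e_p(x)=e^{2\pi ix/p}$. All multiplicative characters, including the trivial one $\chi_0$, vanish at $0$. Constants implied by $O$ and $\ll$ may depend on $r$ and $\eps$, and $p$ is large in terms of these. Throughout,
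$$s=r-3,\qquad M=2^s,\qquad m=(r-2)M.$$

\section{Multiplicative weights and transference.}

In this section we reduce Theorem 1 to a single estimate.

Call $\nu:\F\to[0,\infty)$ a {\it weight of index $n$} if
$$\nu=\sum_\chi c_\chi\chi,\qquad c_{\chi_0}=1,\qquad\sum_\chi|c_\chi|\le n.$$
The model is $n\I_G$ for a subgroup $G$ of index $n$. Positivity gives $|c_\chi|\le1$. Put
$$\psi=\nu-\chi_0,\qquad\mu=\tfrac12(\nu+\chi_0).$$
Then $\mu$ and its dilates are weights of index $n$. The functions $\nu,\chi_0,|\psi|$ are at most $2\mu$, and $\nu,\mu,|\psi|$ are at most $n$.

Let $b_1,\dots,b_k\in\F$ be distinct, $k=O(1)$, and $\xi\in\F$. If $\chi_1,\dots,\chi_k$ are not all trivial, Weil's bound \cite{We} states that
\begin{equation}\label{weil}
\Big|\E_y\,e_p(\xi y)\prod_j\chi_j(y+b_j)\Big|\ll p^{-1/2}.
\end{equation}
Expanding in characters, we get
\begin{equation}\label{weil2}
\E_y\prod_j\mu(y+b_j)\ll1+\frac{n^k}{\sqrt p},\qquad
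\Big|\E_y\,e_p(\xi y)\prod_j\psi(y+b_j)\Big|\ll\frac{n^k}{\sqrt p}.
\end{equation}

Write $\Lambda(f_1,\dots,f_r)=\E_{x,d}\prod_jf_j(x+jd)$. Given a position $i\in\{1,\dots,r\}$, let $a_1,\dots,a_{r-1}$ be the numbers $j-i$ with $1\le j\le r$, $j\ne i$, and let $a_0=0$. A {\it dual function} at this position is a function
$$\mathcal D(y)=\E_d\prod_{j=1}^{r-1}f_j(y+a_jd),\qquad f_j\text{ real},\quad|f_j|\le2\mu.$$
Let $\mathcal Q(\nu)$ be the supremum of $|\E\,\psi\mathcal D\mathcal D'|$ over all pairs of dual functions at a common position.

The next lemma is the densification argument of \cite{CFZ1}; see also \cite[\S2]{Sh}.

\medskip

\noindent{\bf Lemma 1.1.} {\it Suppose that, along a sequence of primes $p\to\infty$, we have $n^{4M}=o(p)$ and $\mathcal Q(\nu)=o(1)$. If $0\le f\le\nu$ and $\E f\ge\delta/2$, then $\Lambda(f,\dots,f)\ge c(r,\delta)-o(1)$, where $c(r,\delta)>0$.}

\smallskip

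\noindent{\bf Proof.} Let $\|\phi\|_\square$ be the supremum of $|\E\,\phi(x_1+\dots+x_{r-1})\prod_ju_j|$ over functions $u_j:\F^{r-1}\to[-1,1]$, $1\le j\le r-1$, with $u_j$ independent of $x_j$. This norm is at most the Gowers norm $U^{r-1}$. By \eqref{weil2}, with the trivial bound when two shifts coincide,
$$\|\psi\|_{U^{r-1}}^{4M}=\E_{h\in\F^{r-2}}\Big(\E_y\prod_{\omega\in\{0,1\}^{r-2}}\psi(y+\omega\cdot h)\Big)^2\ll\frac{n^{4M}}p.$$
Hence $\|\nu-1\|_\square=o(1)$. Under this condition the dense model theorem \cite[Theorem 5.1]{CFZ3} gives $g:\F\to[0,1]$ with $\|f-g\|_\square=o(1)$. We may take $g(0)=0$. The substitution $y=\sum x_j$, $d=-\sum x_j/a_j$ makes $y+a_jd$ independent of $x_j$. Therefore
\begin{equation}\label{model}
\E(f-g)\mathcal D=o(1)
\end{equation}
for every dual function formed from functions bounded by $1$.

Consider $r$-tuples $\mathbf f,\mathbf g$ with $(f_j,g_j)=(f,g)$ at $k$ positions, and $f_j=g_j$, $|f_j|\le\chi_0$ at the others. We show by induction on $k$ that $\Lambda(\mathbf f)-\Lambda(\mathbf g)=o(1)$ uniformly. This is trivial for $k=0$.

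For $k\ge1$ choose one of the $k$ positions. Let $\mathcal D_{\mathbf f},\mathcal D_{\mathbf g}$ be the dual functions at that position formed from the other entries, and put $Z=\mathcal D_{\mathbf f}-\mathcal D_{\mathbf g}$. The induction hypothesis, with $\chi_0\,{\rm sgn}\,Z$ at the chosen position, gives $\E\chi_0|Z|=o(1)$. Since $r-1\le2M$, \eqref{weil2} shows that $Z$ is bounded on $\F^*$. Consequently
$$(\E fZ)^2\le\E\nu Z^2\le\E\chi_0Z^2+4\mathcal Q(\nu)=o(1).$$
As $\Lambda(\mathbf f)-\Lambda(\mathbf g)=\E fZ+\E(f-g)\mathcal D_{\mathbf g}$, the induction is complete by \eqref{model}.

Thus $\Lambda(f,\dots,f)=\Lambda(g,\dots,g)+o(1)$. Since $\E g\ge\delta/3$ for large $p$, the counting form of Szemer\'edi's theorem (see \cite{CFZ3}) finishes the proof.\quad$\square$

\medskip

The following estimate will be proved in \S2 and \S4.

\medskip

\noindent{\bf Proposition 1.2.} {\it Let $\nu$ be a weight of index $n$.
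\begin{itemize}
\item[\rm(i)] If $n^{2rM}\le p$, then $\mathcal Q(\nu)^{2M}\ll n^{2rM}/p$.
\item[\rm(ii)] If $r\ge r_0(\eps)$ and $n^m\le p^{1-\eps}$, then $\mathcal Q(\nu)\ll p^{-\eta}$ for some $\eta=\eta(r,\eps)>0$.
\end{itemize}}

\noindent{\bf Proof of Theorem 1.} Let $R(x)=|A\cap xA|$. Since $\sum_{a,x\in A}R(x/a)=E^\times(A)$, there is $a\in A$ with $\sum_{x\in A}R(x/a)\ge\delta|A|^2$. By Parseval's identity,
$$\nu(x)=\frac{p-1}{|A|^2}R(x/a)=\frac1{|A|^2}\sum_\chi\Big|\sum_{b\in A}\chi(b)\Big|^2\chi(x/a)$$
is a weight of index $n=(p-1)/|A|$. The function $f=\nu\I_A$ has mean at least $\delta/2$.

It suffices to consider sequences with $p\to\infty$ and $n=o(p^\kappa)$. In both cases of the theorem $n^{4M}=o(p)$, and Proposition 1.2 gives $\mathcal Q(\nu)=o(1)$. So Lemma 1.1 applies. The terms with $d=0$ contribute at most $n^r/p=o(1)$ to $\Lambda(f,\dots,f)$, and each other pair $(x,d)$ contributes at most $n^r/p^2$. The theorem follows.\quad$\square$

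\section{Progressions of arbitrary length.}

In this section we reduce $\mathcal Q(\nu)$ to a bilinear form and prove Proposition 1.2(i). We assume $n^{4M}\le p$, as is the case in both parts of the proposition.

Fix dual functions $\mathcal D,\mathcal D'$ formed from $f_j$ and $f_j'$. Put $y_j=y+a_jd$ and $h=(h_0,\dots,h_s)$. For $0\le j\le r-1$ and $0\le t\le s$, let $\Omega_{j,t}$ be the set of linear forms
$$\sum_{0\le l\le t,\ l\ne j}\omega_l(a_j-a_l)h_l,\qquad\omega_l\in\{0,1\},$$
and write
$$\Delta_{j,t}\phi(z)=\prod_{b\in\Omega_{j,t}}\phi(z+b(h)).$$
For $j>t$, let $F_{j,t}$ be the same product with $\phi=f_j$ in the factors with $\omega_0=0$, and $\phi=f_j'$ in those with $\omega_0=1$. Call $h$ {\it regular} if, for each $j$, the forms in $\Omega_{j,s}$ take distinct values at $h$. The irregular $h$ have density $O(1/p)$.

Let $w$ be either the constant $1$ or $\mu$, and define
$$Q_t=\E_{h,y,d}\ \Delta_{0,t}\psi(y_0)\prod_{j=1}^t\Delta_{j,t}w(y_j)\prod_{j=t+1}^{r-1}F_{j,t}(y_j).$$
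Then $Q_0=\E\,\psi\mathcal D\mathcal D'$.

For $1\le t\le s$, take $z=y_t$ and $d$ as variables. Then $Q_{t-1}=\E_{h,z}F_{t,t-1}(z)\Phi_h(z)$, where $\Phi_h(z)$ is the average over $d$ of the other factors. Replacing $d$ by $d+h_t$ with $z$ fixed shifts $y_j$ by $(a_j-a_t)h_t$, so
$$Q_t=\E_{h,z}\,\Delta_{t,t}w(z)\,\Phi_h(z)^2.$$
We have $|F_{t,t-1}|\ll\Delta_{t,t}\mu\le n^{2^t}$. Also $\E_{h,z}\Delta_{t,t}\mu(z)\ll1$, by \eqref{weil2} for regular $h$ and the trivial bound otherwise. The Cauchy--Schwarz inequality gives $Q_{t-1}^2\ll n^{2^t}Q_t$ if $w=1$, and $Q_{t-1}^2\ll Q_t$ if $w=\mu$. Hence
\begin{equation}\label{cs}
|Q_0|^M\ll n^{sM}|Q_s|\quad(w=1),\qquad\qquad|Q_0|^M\ll|Q_s|\quad(w=\mu).
\end{equation}

Now take $u=y_{r-2}$ and $v=y_{r-1}$ as variables. For $0\le j\le s$ we have $y_j=\alpha_ju+\beta_jv$, where $\alpha_j,\beta_j$ are non-zero rational numbers, and no two of these forms are proportional. Thus
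\begin{equation}\label{bil}
\begin{gathered}
Q_s=\E_{h,u,v}F_{r-2,s}(u)F_{r-1,s}(v)K_h(u,v),\\
K_h(u,v)=\Delta_{0,s}\psi(y_0)\prod_{j=1}^s\Delta_{j,s}w(y_j).
\end{gathered}
\end{equation}
Each $F$ here has $2M$ factors and each $\Delta$ has $M$ factors.

\medskip

\noindent{\bf Proof of Proposition 1.2(i).} Take $w=1$. For regular $h$, \eqref{weil2} shows that the additive Fourier coefficients of $\Delta_{0,s}\psi$ are $O(n^Mp^{-1/2})$, and that both functions $F$ in \eqref{bil} have $L^2$-norm $O(n^M)$. By Fourier expansion and Parseval's identity, the average over $u,v$ is $O(n^{3M}p^{-1/2})$. The irregular $h$ contribute $O(n^{5M}/p)$, which is no larger. By \eqref{cs}, $|Q_0|^M\ll n^{rM}p^{-1/2}$.\quad$\square$

\section{Character sums in many variables.}

In this section we prepare the proof of Proposition 1.2(ii).

Let $L_1,\dots,L_T$ be polynomials, and write $L^\lambda=\prod_kL_k^{\lambda_k}$ for $\lambda\in\mathbb Z^T$. Let $Y$ be an irreducible complex variety on which no $L_k$ vanishes identically. We denote by $\mathcal R(Y)$ the lattice of those $\lambda$ for which $L^\lambda$ is constant on $Y$, and by $\rel(Y)$ its rank. We use three known results.

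\medskip

\noindent{\bf Theorem BW} (Budur and Wang \cite[Theorem 1.1]{BW}). {\it Let $U$ be a smooth complex quasi-projective variety. For each $i$, the rank one local systems $\mathcal L$ with $H^i(U,\mathcal L)\ne0$ form a finite union of torsion translates of subtori of ${\rm Hom}(\pi_1(U),\C^*)$.}

\medskip

\noindent{\bf Theorem GV} (generic vanishing; \cite{GL}, and \cite{LMW} for the complex setting). {\it If $\mathcal P$ is a perverse sheaf on $(\C^*)^d$, then $H^i((\C^*)^d,\mathcal P\otimes\mathcal N)=0$ for all $i\ne0$ and a general rank one local system $\mathcal N$.}

\smallskip

By duality the same holds with compact supports. By perverse truncation, a constructible sheaf $\mathcal F$ then satisfies
\begin{equation}\label{gv}
H_c^a((\C^*)^d,\mathcal F\otimes\mathcal N)=0\qquad\text{for }a>\dim{\rm supp}\,\mathcal F\text{ and general }\mathcal N.
\end{equation}

\noindent{\bf Theorem PZ} (Poizat \cite{P}, Zilber \cite{Z}; see \cite{Wa} for this formulation). {\it Let $V\subset(\C^*)^T$ be an irreducible variety, and let the $L_k$ be the coordinates. For irreducible $Y\subset V$ put ${\rm cd}(Y)=T-\rel(Y)-\dim Y$. Call $Y$ cd-maximal if ${\rm cd}(Y')>{\rm cd}(Y)$ for every irreducible $Y'$ with $Y\subsetneq Y'\subset V$. Then only finitely many lattices occur as $\mathcal R(Y)$ with $Y$ cd-maximal.}

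\medskip

\noindent{\bf Lemma 3.1.} {\it Let $U\subset\mathbb A^D$ be a non-empty Zariski open set defined over $\mathbb Q$, and let $L_1,\dots,L_T$ be rational polynomials with no zero on $U$. Assume that $\rel(Y)\le\rho$ for every irreducible subvariety $Y\subset U(\C)$ of codimension less than $J$. Then for large $p$ there is a set $\mathcal W$ of characters $\chi=(\chi_1,\dots,\chi_T)$ of $(\F^*)^T$ with the following properties.
\begin{itemize}
\item[\rm(a)] For $\chi\notin\mathcal W$ we have $\big|\E_{x\in\F^D}\,\I_U(x)\prod_k\chi_k(L_k(x))\big|\ll p^{-J/2}$.
\item[\rm(b)] $\mathcal W$ is a union of $O(1)$ cosets of subgroups.
\item[\rm(c)] If $n\ge1$ and $c_1,\dots,c_T$ are functions on $\widehat{\F^*}$ with $|c_k|\le1$ and $\sum|c_k|\le n$, then $\sum_{\chi\in\mathcal W}\prod_k|c_k(\chi_k)|\ll n^\rho$.
\end{itemize}
The implied constants depend only on $U$, the $L_k$ and $J$.}

\smallskip

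\noindent{\bf Proof.} For $\theta\in(\C^*)^T$, let $\mathcal L_\theta$ be the pull-back under $L:U(\C)\to(\C^*)^T$ of the rank one local system with monodromies $\theta$. For $i>2D-J$ put
$$\Sigma_i=\{\theta:H_c^i(U(\C),\mathcal L_\theta)\ne0\}.$$
By Poincar\'e duality and Theorem BW, $\Sigma_i$ is a finite union of translated subtori. We claim that each has dimension at most $\rho$.

Suppose $\theta_0W\subset\Sigma_i$, where $W$ is a subtorus of dimension $d>\rho$. Let $\lambda^{(1)},\dots,\lambda^{(d)}\in\mathbb Z^T$ be a basis of its cocharacter lattice, and put
$$\pi=(L^{\lambda^{(1)}},\dots,L^{\lambda^{(d)}}):U(\C)\to(\C^*)^d.$$
The local systems $\mathcal L_\theta$ with $\theta\in\theta_0W$ are the systems $\mathcal L_{\theta_0}\otimes\pi^*\mathcal N$. Every component $Y$ of a fibre of $\pi$ has $\rel(Y)\ge d>\rho$, and hence dimension at most $D-J$. The sheaf $R^b\pi_!\mathcal L_{\theta_0}$ has non-zero stalks only where the fibre has dimension at least $b/2$. It therefore vanishes for $b>2(D-J)$, and its support has dimension at most $D-b/2$. By \eqref{gv}, for general $\mathcal N$ the group $H^a_c((\C^*)^d,R^b\pi_!\mathcal L_{\theta_0}\otimes\mathcal N)$ vanishes unless
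$$a+b\le D+b/2\le2D-J.$$
The Leray spectral sequence gives $H_c^i(U(\C),\mathcal L_{\theta_0}\otimes\pi^*\mathcal N)=0$. This contradiction proves the claim.

Next we pass to characteristic $p$. Fix a smooth compactification of $U$ over $\mathbb Q$ whose boundary has simple normal crossings. It has good reduction at all large $p$. Choose a prime $\mathfrak p$ above $p$ in the field of $(p-1)$-th roots of unity, and so identify these roots with $\F^*$. Over the local ring at $\mathfrak p$, the equations $X_k^{p-1}=L_k$ define an \'etale cover of $U$ with group $(\F^*)^T$, tame along the boundary. The rank one sheaf attached to a character of this group therefore has the same compactly supported cohomology on the special and the generic geometric fibre (\cite[Th.\ finitude, Appendice]{D1}, \cite[\S4.7]{Ka}).

Thus there is an injective homomorphism $\chi\mapsto\theta(\chi)\in(\C^*)^T$ such that the Kummer sheaf with trace function $\prod\chi_k(L_k)$ has the same compactly supported Betti numbers as $\mathcal L_{\theta(\chi)}$. These numbers are bounded, since $U(\C)$ has the homotopy type of a finite complex. Let $\mathcal W$ be the preimage of $\bigcup_{i>2D-J}\Sigma_i$. Then (b) is clear.

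If $\chi\notin\mathcal W$, the trace formula and Deligne's theorem \cite{D2} bound the sum over $U(\F)$ by $O(p^{(2D-J)/2})$. This is (a). Finally, on a translated subtorus of dimension $d\le\rho$, some $d$ coordinates determine the point up to $O(1)$ choices. Summing over these coordinates and using $|c_k|\le1$ for the others gives (c).\quad$\square$

\medskip

We now describe the forms to which Lemma 3.1 will be applied. Let $\Gamma$ be a simple bipartite graph without isolated vertices, with a variable at each vertex. To an edge with left variable $u$ and right variable $v$ we attach the $m$ linear forms
\begin{equation}\label{forms}
\alpha_ju+\beta_jv+b(h),\qquad0\le j\le s,\quad b\in\Omega_{j,s}.
\end{equation}
These are the arguments of the factors of $K_h(u,v)$. The $M$ forms with a given edge and a given $j$ are indexed by $\omega\in\{0,1\}^s$, and we call them a {\it cube}. Let $L_1,\dots,L_T$ be the forms attached to all edges.

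\medskip

\noindent{\bf Lemma 3.2.} {\it Let $\Gamma$ have at most $t$ edges, and let $r$ be large in terms of $t$ and $J$. There is a non-zero integer polynomial $P_\Gamma$, in $h$ and the vertex variables, with the following property. If $Y$ is an irreducible variety of codimension less than $J$ in the space of these variables, and $P_\Gamma\prod_kL_k$ does not vanish identically on $Y$, then $\rel(Y)\le m/2$.}

\smallskip

\noindent{\bf Proof.} Put $\rho_0=t(s+1)s^J$. For large $r$ we have $\rho_0+J\le m/2$.

We first show that any lattice $\mathcal R\subset\mathbb Z^T$ of rank greater than $\rho_0$ contains vectors $\lambda^{(1)},\dots,\lambda^{(J)}$ with
\begin{equation}\label{wedge}
d\log L^{\lambda^{(1)}}\wedge\dots\wedge d\log L^{\lambda^{(J)}}\ne0.
\end{equation}
There is a set $S$ of more than $\rho_0$ indices such that $\mathcal R\otimes\mathbb Q$ projects onto $\mathbb Q^S$. More than $s^J$ of them belong to one cube. By the Sauer--Shelah lemma, their vectors $\omega$ realize every pattern on some set of $J$ coordinates. After renumbering, we find forms $L_1,\dots,L_J$ in this cube, with indices in $S$, whose vectors $\omega$ restrict to the $J$ unit vectors on these coordinates. These forms are linearly independent.

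No other form lies in their span. Indeed, suppose $L_k=\sum_{a\le J}\tau_aL_a$. Comparing the coefficients of the vertex variables shows that $L_k$ is in the same cube and that $\sum\tau_a=1$. The $J$ chosen coordinates give $\tau_a\in\{0,1\}$. Hence $k\le J$.

So there is a point $x$ at which exactly $L_1,\dots,L_J$ vanish. Choose $\lambda^{(a)}\in\mathcal R$ whose first $J$ coordinates form a non-zero multiple of the $a$-th unit vector. Then $L_a\,d\log L^{\lambda^{(a)}}$ is regular at $x$, and its value there is a non-zero multiple of $dL_a$. This proves \eqref{wedge}.

The $L_k$ span all linear forms in the variables, so $L$ embeds $\{\prod L_k\ne0\}$ as a closed subvariety $V$ of $(\C^*)^T$. Apply Theorem PZ to $V$. For each of the resulting lattices of rank greater than $\rho_0$, take the numerator of a non-zero coefficient of \eqref{wedge}. Let $P_\Gamma$ be the product of these numerators.

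Let $Y$ be as in the statement, regarded as a subvariety of $V$. Choose an irreducible $Y'\supset Y$ of largest dimension with ${\rm cd}(Y')\le{\rm cd}(Y)$. It is cd-maximal, and $P_\Gamma\ne0$ at a general point of $Y'$. If $\rel(Y')>\rho_0$, then $J$ independent covectors annihilate the tangent space of $Y'$ at such a point. This is impossible, as $Y'$ has codimension less than $J$. Therefore
$$\rel(Y)\le\rel(Y')+\dim Y'-\dim Y\le\rho_0+J\le m/2.\quad\square$$

The lemma remains true if further variables are adjoined, since projection does not increase codimension.

\section{Long progressions.}

In this section we prove Proposition 1.2(ii). Put
$$q=\lceil4/\eps\rceil,\qquad N=8q+10,\qquad t=N(N+2),\qquad J=2t.$$
Take $r>4N+2$ so large that Lemma 3.2 applies. We use \eqref{bil} with $w=\mu$, so that $|K_h|\le n^m\le p^{1-\eps}$. For a kernel $K$, let $\|K\|$ be the supremum of $|\E_{u,v}F(u)F'(v)K(u,v)|$ over $\|F\|_2,\|F'\|_2\le1$.

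We apply Lemma 3.2 to two kinds of graphs. The first are the stars with $t$ edges, with centre on the left or on the right. For the second, take the cycle with vertices $z_1,\dots,z_N$. For each $I\subset\{1,\dots,N\}$ with $|I|=N-q$, let $P_I$ be the polynomial of the graph formed by the edges with both ends in $I$.

Choose a non-zero integer polynomial $B(h,z)$, with $z$ a single variable, such that $B(h,z)\ne0$ implies the following:
\begin{itemize}
\item $h$ is regular;
\item no $P_I(h,\cdot)$ is the zero polynomial;
\item the two star polynomials, with $h$ and the centre $z$ substituted, are non-zero polynomials in the leaves.
\end{itemize}
A product of linear forms in $h$ and of suitable coefficients of these polynomials will do. Let $K_h'(u,v)$ equal $K_h(u,v)$ if $B(h,u)B(h,v)\ne0$, and $0$ otherwise. We have changed a proportion $O(1/p)$ of the values, so
\begin{equation}\label{Qs}
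|Q_s|\ll n^{4M}\big(p^{-\eps}+\E_h\|K_h'\|\big).
\end{equation}
We will prove that
\begin{equation}\label{main}
\E_h\|K_h'\|^N\ll1/p.
\end{equation}
Since $n^{4M}\le p^{4/(r-2)}$ and $4/(r-2)<1/N<\eps$, the proposition then follows from \eqref{Qs} and \eqref{cs}.

The following terminology is convenient. Substitute the coordinates of a point into a non-zero polynomial $P$ one at a time, in order. Say that a coordinate {\it kills} $P$ if the polynomial is non-zero before its substitution and zero afterwards. At every zero of $P$, some variable occurring in $P$ kills it. Given the earlier coordinates, at most $\deg P$ values of a coordinate can do so.

We first bound the row and column sums. Let $L_1,\dots,L_m$ be the forms \eqref{forms} of a single edge. For $\gamma\in(\F^*)^m$ put
$$W_{\gamma,h}(u,v)=\prod_{k=1}^m\mu(\gamma_kL_k)\le p^{1-\eps}.$$

\noindent{\bf Lemma 4.1.} {\it For each $\gamma$, all $h$ outside a set of density $O(p^{-N-1})$ satisfy
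$$\E_vW_{\gamma,h}(u,v)\le p^{1/N}\qquad\text{whenever }B(h,u)\ne0.$$
The same holds with the roles of $u$ and $v$ exchanged. The implied constant is independent of $\gamma$.}

\smallskip

\noindent{\bf Proof.} Put $X_k=\E_{h,u}\,\I_{B(h,u)\ne0}\,(\E_vW_{\gamma,h}(u,v))^k$. Then $X_t$ is an average over the star with centre $u$ and $t$ leaves. Let $P$ be the polynomial of this star.

Consider first the part where $P\ne0$. By positivity we may drop the condition on $B$. Expand in characters and apply Lemma 3.1 with $\rho=m/2$, taking for $U$ the set where $P$ and all the forms of the star are non-zero. The coefficients have total absolute value at most $n^{tm}\le p^t$. So the characters outside $\mathcal W$ contribute $O(p^{t-J/2})=O(1)$. The trivial character contributes at most $1$.

Any other character in $\mathcal W$ is non-trivial on the edge to some leaf $v$. For all but a proportion $O(1/p)$ of the pairs $(h,u)$, the $m$ forms of this edge have distinct roots in $v$. By \eqref{weil}, the average of the character is $O(p^{-1/2})$, and omitting the set $P=0$ changes it by $O(1/p)$. By Lemma 3.1(c), these characters contribute $O(n^{m/2}p^{-1/2})=O(1)$.

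In the part where $P=0$ and $B(h,u)\ne0$, some leaf kills $P(h,u,\cdot)$. Average over the leaves in reverse order. That leaf gives a factor $O(p^{-\eps})$, and each other leaf gives $\E_vW_{\gamma,h}(u,v)$. Altogether
$$X_t\ll1+p^{-\eps}X_{t-1}\ll1+p^{-\eps}X_t,$$
so $X_t\ll1$. The pairs $(h,u)$ violating the assertion thus have density $O(p^{-t/N})=O(p^{-N-2})$. Summing over $u$ proves the lemma.\quad$\square$

\medskip

\noindent{\bf Lemma 4.2.} {\it If $h$ is regular and $\chi_1,\dots,\chi_m$ are not all trivial, the kernel $K(u,v)=\prod_{k\le m}\chi_k(L_k)$ satisfies $\|K\|\ll p^{-1/4}$.}

\smallskip

\noindent{\bf Proof.} We have $\|K\|^4\le\E_{u,u'}|\E_vK(u,v)\overline{K(u',v)}|^2$. The ratios $\alpha_j/\beta_j$ are distinct and non-zero, and $h$ is regular. Hence the $2m$ roots in $v$ are distinct for all but $O(p)$ pairs $(u,u')$. Now apply \eqref{weil}.\quad$\square$

\medskip

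\noindent{\bf Proof of \eqref{main}.} Let $L=(L_1,\dots,L_T)$, $T=Nm$, now be the forms of the cycle. Let $V$ be the set of $(h,z_1,\dots,z_N)$ where all $L_k$ and all $B(h,z_i)$ are non-zero. Bounding the norm by a trace, we get
$$\E_h\|K_h'\|^N\le\E_h\,{\rm tr}\,(K_h'K_h'^{\,*})^{N/2}=\E\,\I_V\Psi(L).$$
Here $\Psi$ is a function on $(\F^*)^T$ which is a product of copies of $\psi$ and $\mu$, one in each coordinate. Every edge carries at least one copy of $\psi$.

Let $U\subset V$ be the open set where at least one $P_I$ is non-zero. On an irreducible subvariety of $U$, some $P_I$ does not vanish identically. The graph of $I$ omits at most $2q$ edges, that is, at most $2qm$ forms. By Lemma 3.2, the hypothesis of Lemma 3.1 therefore holds with $\rho=(2q+1)m$.

Write $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ is the part of the character expansion supported on the resulting set $\mathcal W$. Then
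\begin{equation}\label{three}
\E\,\I_V\Psi(L)=\E\,\I_V\Psi_0(L)+\E\,\I_U\Psi_1(L)+\E\,\I_{V\setminus U}\Psi_1(L).
\end{equation}

{\it The first term.} Each character occurring in $\Psi$ is non-trivial on every edge. For fixed $h$, its average against $\I_V$ is the trace of a product of $N$ operators. Each is a kernel from Lemma 4.2, or its transpose, with some rows and columns set to zero. Bound two of them in Hilbert--Schmidt norm by $1$, and the others by Lemma 4.2. The trace is $O(p^{-(N-2)/4})=O(p^{-2q-2})$. By Lemma 3.1(c), the first term is $O(n^{(2q+1)m}p^{-2q-2})=O(1/p)$.

\smallskip

{\it The second term.} By Lemma 3.1(a), this is $O(n^{Nm}p^{-J/2})=O(p^{N-t})=O(1/p)$.

\smallskip

{\it The third term.} The part of a function $\Phi$ on $(\F^*)^T$ with characters in a coset $\chi\mathcal H$ is $\E_{\gamma\in\mathcal H^\perp}\overline{\chi(\gamma)}\Phi(\gamma x)$. Removing the cosets of Lemma 3.1(b) one after another, we obtain
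$$\Psi_1(x)=\sum_{\gamma\in(\F^*)^T}\sigma(\gamma)\Psi(\gamma x),\qquad\sum_\gamma|\sigma(\gamma)|\ll1.$$
Since $|\psi|\le2\mu$, it is enough to show, uniformly in $\gamma$, that
\begin{equation}\label{rest}
\E\,\I_{V\setminus U}\prod_{k=1}^T\mu(\gamma_kL_k)\ll1/p.
\end{equation}
The product consists of $N$ kernels of the kind in Lemma 4.1, and is at most $p^N$. So the $h$ which are exceptional in that lemma for some edge contribute $O(1/p)$.

Fix any other $h$. At a point of $V\setminus U$, more than $q$ of the coordinates $z_1,\dots,z_N$ kill some $P_I(h,\cdot)$. Otherwise we could choose $I$ avoiding all such coordinates, and $P_I$ would not vanish at the point. Fix $q$ of these coordinates other than $z_1$; there are $O(1)$ choices.

Bound the kernel on the edge $z_Nz_1$ by $p$, and average over $z_N,z_{N-1},\dots,z_2$ in turn. Each of the $q$ chosen coordinates has $O(1)$ possible values given the earlier ones, and gives a factor $O(p^{-\eps})$. Each other coordinate $z_i$ gives at most $p^{1/N}$ by Lemma 4.1, since $B(h,z_{i-1})\ne0$ on $V$. The total is $O(p^{2-\eps q})=O(p^{-2})$. This proves \eqref{rest}.

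All three terms of \eqref{three} are $O(1/p)$. This proves \eqref{main}, and with it Proposition 1.2 and Theorem 1.\quad$\square$

\medskip

\noindent{\bf Remark 4.3.} Let $G$ have index $n$. For given $h$ and $u$, the expected number of $v$ for which all the forms \eqref{forms} lie in $G$ is $p/n^m$. Our argument works when this number is as small as $p^\eps$. When it is below $1$, one expects most non-empty rows and columns to have a single entry, so that no cancellation is left in \eqref{bil}. A constant larger than $16$ thus seems to require a different reduction.

\section{Construction of large approximate groups with no $r$-progressions.}

In this section we prove Proposition 2, using a random multiplicative Bohr set.

Put $k=r-1$, $d=k+2$ and $H=\lceil6p^{1/(kd)}\rceil$. Choose homomorphisms $\theta_1,\dots,\theta_d:\F^*\to\mathbb R/\mathbb Z$ independently and uniformly. With $\|\cdot\|$ denoting the distance to $0$, let
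$$A=\Big\{x:\max_j\|\theta_j(x)\|<\frac1{4H}\Big\},\qquad A'=\Big\{x:\max_j\|\theta_j(x)\|<\frac1{2H}\Big\}.$$
The standard estimates for Bohr sets \cite[\S4.4]{TV} give
$$|A|\ge(4H)^{-d}(p-1)\gg p^{1-1/k},\qquad|AA|\le|A'|\le4^d|A|.$$
If $a,a+b,\dots,a+kb\in A$ and $b\ne0$, then $t=b/a$ is non-zero and
\begin{equation}\label{event}
x_i:=1+it\in A'\qquad(1\le i\le k).
\end{equation}
It suffices to show that the expected number of such $t$ is less than $1$. We need only consider $t\ne0$ for which all $x_i$ are non-zero.

Suppose first that there is no relation $\prod x_i^{e_i}=1$ with $0<\max|e_i|\le H$. The Fej\'er kernel $\phi(y)=\sum_{|l|<H}(1-|l|/H)e^{2\pi ily}$ is non-negative, and exceeds $H/3$ when $\|y\|\le1/(2H)$. By orthogonality, $\prod_i\phi(\theta_j(x_i))$ has expectation $1$. Hence \eqref{event} has probability at most $(3/H)^{kd}\le2^{-kd}/p$. These $t$ contribute at most $2^{-kd}$.

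Each such relation is a non-trivial equation of degree at most $kH$ in $t$, so only $O(H^{k+1})$ values of $t$ remain. Let $\ell(t)$ be the larger of the multiplicative orders of $x_1$ and $x_2$. If $x$ has order $\ell$, then $\theta_j(x)$ is uniformly distributed on the multiples of $1/\ell$. So \eqref{event} has probability at most $(1/\ell(t)+1/H)^d$. At most $2\ell$ values of $t$ have $\ell(t)=\ell$. The remaining $t$ therefore contribute
$$\ll H^{k+1-d}+\sum_{\ell\ge\ell_0}\ell^{1-d}\ll\frac1H+\frac1{\ell_0},\qquad\ell_0=\min_t\ell(t).$$

Finally, $\ell_0\to\infty$ as $p\to\infty$. Indeed, if $x_1$ and $x_2$ have orders $\ell$ and $\ell'$, then $x_1\ne1$ is a common root modulo $p$ of
$$\frac{X^\ell-1}{X-1}\qquad\text{and}\qquad(2X-1)^{\ell'}-1.$$
These polynomials have no common complex root, because $|X|=|2X-1|=1$ forces $X=1$. So $p$ divides their non-zero resultant, and is bounded in terms of $\ell$ and $\ell'$.

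The expected number of $t$ is thus at most $2^{-kd}+o(1)<1$.\quad$\square$

\end{document}
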